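\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{construction}[definition]{Construction}

\newcommand{\RR}{\mathbb R}

\title[A Short Shelling of Symbic Trees]{A Short Shelling of the Tropical Variety of Symmetric Rank 2 Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cai, Lee, and Yu described the tropical variety of symmetric rank two matrices by a simplicial complex of symmetric bicolored trees, and proved that this complex is shellable. We give a short proof, with an explicit shelling order and no induction on the number of leaves. It rests on one rule, which resolves each vertex of a tree into a sorted comb. We also shorten the derivation of the fan structure and count the spheres in the homotopy type.
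\end{abstract}

\maketitle

\section{Introduction}

Over the $(\min,+)$ semiring, a real matrix has \emph{tropical rank} at most $2$ if each of its $3\times3$ minors attains its minimum at two or more permutations. For a symmetric matrix one can ask for more, namely that the minimum be attained at two distinct monomials in the variables $x_{ij}=x_{ji}$. The matrix then has \emph{symmetric tropical rank} at most $2$. Zwick showed that these matrices form the tropicalization of the variety of complex symmetric matrices of rank at most $2$ \cite{Zwick}.

Trappmann and Ziegler shelled the complex of phylogenetic trees \cite{TZ}. Markwig and Yu identified the matrices of tropical rank at most $2$ with the subcomplex of bicolored trees, and shelled it as well \cite{MY}. More recently, all nested set complexes of matroids were shown to be shellable \cite{BDNPP,CFL}.

For symmetric matrices, Cai, Lee, and Yu introduced the complex $\Delta_n$ of symmetric bicolored trees, or \emph{symbic trees}. They proved that it gives a simplicial fan structure on the tropical variety and that it is shellable \cite{CLY}. Their shelling, the only earlier one we know of, is built by induction, by deleting a pair of leaves. Deletion can destroy the bicoloring, so the trees with a ``brittle twig'' need a second recursion. The resulting order has five clauses, each with its own exchange argument.

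Our main result is a simpler proof that $\Delta_n$ is shellable for every $n\ge1$. We replace the recursive order of \cite{CLY} by a different order, which can be read directly from the trees. Each symbic tree $T$ has a canonical maximal refinement $\widehat T$, its \emph{combing}. We show that contracting an edge of a facet and then combing never moves the facet later in the order, and that $\widehat T$ is the only facet containing $T$ that is fixed by all such moves at edges outside $T$. These two facts give the shelling. No leaf is ever deleted, and the bicoloring is checked only once.

Deducing shellability from the uniqueness of local minima is a familiar idea. It underlies Bj\"orner's lexicographic shellings \cite{Bjorner} and Kalai's good orientations \cite{Kalai}; see also \cite{HM,BDNPP}. Combs and exchanges of neighboring subtrees already appear in \cite{TZ,MY}, and such exchanges are the ``transitions'' of \cite{CLY}. What we add is a combing rule that respects the colors and the symmetry at the same time.

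Section~\ref{sec:trees} defines $\Delta_n$. In Section~\ref{sec:fan} we rederive the fan structure from the nonsymmetric case, which is also the starting point of \cite{CLY}. Section~\ref{sec:shell} contains the proof of shellability and depends only on Section~\ref{sec:trees}. In Section~\ref{sec:count} we use the shelling to count the spheres in the homotopy type of $\Delta_n$, which was not done in \cite{CLY}.

\section{Symmetric bicolored trees}\label{sec:trees}

We consider trees with no vertices of degree two, with \emph{red} leaves $1,\dots,n$ and \emph{blue} leaves $1',\dots,n'$. The \emph{color swap} $x\mapsto x'$ exchanges $i$ and $i'$ for every $i$. An internal edge divides the leaves into two parts, which form its \emph{split}, and a tree is determined by its splits. A \emph{metric} tree has a positive length on each internal edge.

\begin{definition}[\cite{MY,CLY}]
A tree is \emph{bicolored} if both parts of every split contain both colors. A bicolored tree is \emph{symbic} if the color swap extends to an automorphism (an isometry, in the metric case) whose fixed points form a path. This path, which may be a single point, is the \emph{trunk}.
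\end{definition}

We identify a symbic tree with the set of its splits, taken up to the color swap. Removing an element of this set contracts an edge and its mirror image, and the result is again symbic. So the symbic trees are the faces of a simplicial complex $\Delta_n$.

We picture a symbic tree $T$ as hanging from its trunk. If the trunk is the midpoint of an edge, we declare that point to be a vertex. Direct the edges outside the trunk away from it, so that we can speak of parents, children, and the leaves below a vertex. A vertex off the trunk is identified with the set of leaves below it and is called a \emph{clade}. The mirror image $C'$ of a clade $C$ is a clade disjoint from $C$.

The elements of $T$ are then its trunk edges and its pairs of clades $\{C,C'\}$ with $|C|\ge2$. We name a pair by either of its members, and whatever we do to a clade is also done to its mirror image. Both sides of a trunk edge are closed under the swap, and the complement of $C$ contains $C'$. Hence the bicoloring condition says only that \emph{every clade with at least two leaves contains both colors}.

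Every vertex other than a leaf has at least two children; at a trunk vertex they come in mirror pairs. Call $T$ \emph{regular} if every such vertex has exactly two children. Suppose that a regular tree has $k$ trunk vertices, and that each child of the $i$-th one has $n_i$ leaves. Then $\sum n_i=n$, so the tree has $(k-1)+\sum(n_i-1)=n-1$ elements.

\section{Simplicial fan structure}\label{sec:fan}

For a metric tree $T$, let $B_T$ be the matrix whose $(i,j)$ entry is the distance from $i$ to $j'$, where only internal edges contribute to distances. We use the following result on matrices that need not be symmetric.

\begin{theorem}[{\cite[Section 2.3]{MY}}]\label{thm:MY}
The map $T\mapsto -B_T$ is a bijection from the metric bicolored trees to the $n\times n$ matrices of tropical rank at most $2$, taken modulo matrices of the form $(x_i+y_j)$.
\end{theorem}

In \cite{MY}, an edge with side $S$ adds its length to the entries $(i,j)$ with $i,j'\in S$. Modulo the matrices $(x_i+y_j)$, the resulting matrix is $-\frac12B_T$, so the two formulations agree.

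Let $L$ be the space of matrices $(x_i+x_j)$ with $x\in\RR^n$. Adding an element of $L$ shifts all the monomials of a minor equally, so it preserves symmetric tropical rank.

\begin{theorem}[\cite{CLY}]\label{thm:fan}
The map $T\mapsto-B_T$ is a bijection from the metric symbic trees to the symmetric $n\times n$ matrices of symmetric tropical rank at most $2$, taken modulo $L$. These matrices form a simplicial fan modulo $L$, with simplicial complex $\Delta_n$.
\end{theorem}

\begin{proof}
Swapping colors transposes $B_T$, and a symmetric matrix of the form $(x_i+y_j)$ lies in $L$. So by Theorem~\ref{thm:MY}, the symmetric matrices of tropical rank at most $2$, modulo $L$, correspond bijectively to the metric bicolored trees that are invariant under the swap. Let $T$ be such a tree.

A term of a minor is a directed graph made of disjoint paths and cycles. Its monomial records the undirected graph, which determines the term up to reversing cycles. Hence the only terms of a $3\times3$ minor that share a monomial are the two $3$-cycles of a principal minor. It follows that $-B_T$ has symmetric tropical rank greater than $2$ exactly when, in some principal minor, $x_{ij}x_{jk}x_{ik}$ is the unique minimal monomial.

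The fixed points of $T$ form a subtree. Let $p_i$ be the point where the path from leaf $i$ first meets this subtree, let $h_i$ be the distance from $i$ to $p_i$, and put $D_{ij}=(B_T)_{ij}-h_i-h_j$. Then $D\equiv B_T$ modulo $L$ and $D_{ii}=0$. Moreover, $D_{ij}$ is the distance from $p_i$ to $p_j$ if these points differ, and $D_{ij}\le0$ otherwise. The monomial $x_{ij}x_{jk}x_{ik}$ is the unique minimum for $-D$ if and only if
\[
D_{ij}+D_{jk}+D_{ik}>\max(0,\,2D_{ij},\,2D_{jk},\,2D_{ik}).
\]
This says that $D_{ij},D_{jk},D_{ik}$ satisfy the strict triangle inequalities, which force all three to be positive. Equivalently, none of $p_i,p_j,p_k$ lies on the path between the other two. Every endpoint of the fixed subtree is some $p_i$, so such a triple exists if and only if that subtree is not a path. This proves the bijection.

Finally, each face of $\Delta_n$ has an orthant of edge lengths. The bijection is linear on each of these orthants, so their images form a simplicial fan.
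\end{proof}

\section{Shellability}\label{sec:shell}

\begin{definition}
A total order on the facets of a pure simplicial complex is a \emph{shelling} if, whenever $G<F$, there are an element $e\in F\setminus G$ and a facet $H<F$ with $F\setminus H=\{e\}$.
\end{definition}

The \emph{index} of a vertex $v$ is the least $m$ such that $m$ or $m'$ lies below $v$. Fix a total order $\prec$ on the nonempty sets of leaves $X$ with $X\cap X'=\emptyset$, such that
\begin{enumerate}
\item[(i)] the color swap reverses the order, and
\item[(ii)] the sets that contain a blue leaf come before those that do not.
\end{enumerate}
For instance, sort by the proportion of red leaves, and break ties by the value of $\sum_{i\in X}3^i-\sum_{i'\in X}3^i$.

\begin{construction}[Combing]\label{con:comb}
Let $v$ be a non-leaf vertex of a symbic tree $T$, and let $m$ be its index. Passing to the mirror image of $v$ if necessary, assume that the red leaf $m$ lies below $v$. Let $X_0$ be the child of $v$ containing $m$. The \emph{list} of $v$ consists of its children other than $X_0$ and $X_0'$, in increasing order:
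\[
\begin{array}{ll}
X_1\prec\dots\prec X_r\prec X_{r+1} & \text{if $v$ is off the trunk,}\\[2pt]
X_1\prec\dots\prec X_r\prec X_r'\prec\dots\prec X_1' & \text{if $v$ is on the trunk.}
\end{array}
\]
Here $r\ge0$, and the second line has this form by (i). Insert below $v$ the clades
\[
X_0\cup X_1,\quad X_0\cup X_1\cup X_2,\quad\dots,\quad X_0\cup X_1\cup\dots\cup X_r,
\]
and insert their mirror images. Doing this at every vertex gives the \emph{combing} $\widehat T$.
\end{construction}

The inserted clades contain both colors. Indeed, they contain the red leaf $m$; and if $r\ge1$, then $X_0$ or some member of the list contains a blue leaf, so $X_0\cup X_1$ does by (ii). Thus $\widehat T$ is a regular symbic tree containing $T$. In particular, $\Delta_n$ is pure of dimension $n-2$, and its facets are the regular trees.

We now order the facets. In a facet $F$, the clades of index $m$ that contain the leaf $m$ form a chain $\{m\}=C_0\subset C_1\subset\dots\subset C_k$. Record it by the \emph{word}
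\[
w_m(F)=(C_1\setminus C_0,\ \dots,\ C_k\setminus C_{k-1}).
\]
Put longer words before shorter ones, and order words of equal length lexicographically by $\prec$. Declare $G<F$ if $w_m(G)$ comes before $w_m(F)$ for the least $m$ at which these words differ. Facets with the same $n$ words are ordered arbitrarily.

\begin{theorem}\label{thm:shell}
For every $n\ge1$, this order is a shelling of $\Delta_n$. The first facet containing a face $T$ is $\widehat T$.
\end{theorem}

The proof uses two lemmas. For a facet $F$ and $e\in F$, let $F^e$ denote the combing of $F\setminus\{e\}$.

\begin{lemma}\label{lem:down}
We have $F^e\le F$.
\end{lemma}

\begin{proof}
Apply Construction~\ref{con:comb} to the vertex $v$ obtained by contracting $e$. It has three children if it is off the trunk and four if it is on the trunk. Either way its list has two members $X_1\prec X_2$, and $F^e$ is obtained by replacing $e$ with the clade $X_0\cup X_1$, which has index $m$.

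If $e=X_0\cup X_1$, then $F^e=F$. If $e=X_0\cup X_2$, then only $w_m$ changes. It keeps its length, and its first letter to change drops from $X_2$ to $X_1$. Otherwise $e$ is a trunk edge or the clade $X_1\cup X_2$, whose index exceeds $m$. Then $w_1,\dots,w_{m-1}$ are unchanged and $w_m$ gets longer.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $F$ be a facet containing $T$. If $F^e=F$ for all $e\in F\setminus T$, then $F=\widehat T$.
\end{lemma}

\begin{proof}
Each $e\in F\setminus T$ is put back when $F\setminus\{e\}$ is combed. Hence $e$ is a clade, and it has the same index as its parent in $F$. So $F$ arises from $T$ by inserting clades. Consider those inserted at a vertex $v$ of $T$, with the notation of Construction~\ref{con:comb}. Passing from child to parent until we reach $v$, we see that they all have index $m$. Up to mirror images, they therefore contain $X_0$ and form a chain. Since $F$ is regular, this chain is
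\[
X_0\cup Y_1,\quad X_0\cup Y_1\cup Y_2,\quad\dots,\quad X_0\cup Y_1\cup\dots\cup Y_r
\]
for some members $Y_1,\dots,Y_r$ of the list of $v$. If $r=0$ there is nothing to check at $v$. Otherwise, let $Y_{r+1}$ be the remaining child of $v$ if $v$ is off the trunk, and let $Y_{r+1}=Y_r'$ if $v$ is on the trunk.

Contracting the $j$-th clade of the chain in $F$ gives a vertex whose list consists of $Y_j$ and $Y_{j+1}$. Combing puts this clade back, so $Y_j\prec Y_{j+1}$. Thus $Y_1\prec\dots\prec Y_{r+1}$, and on the trunk this sequence continues as $Y_r'\prec\dots\prec Y_1'$ by (i). In both cases we have written out the whole list of $v$ in increasing order. Hence $Y_j=X_j$ for $1\le j\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
Let $F_0$ be the first facet containing a face $T$. For $e\in F_0\setminus T$, the facet $F_0^e$ also contains $T$, so it equals $F_0$ by Lemma~\ref{lem:down}. Hence $F_0=\widehat T$ by Lemma~\ref{lem:unique}.

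Now let $G<F$ be facets, and take $T=F\cap G$. Then $\widehat T\le G<F$, so $F\ne\widehat T$. By Lemma~\ref{lem:unique}, there is an $e\in F\setminus G$ with $F^e\neq F$. The facet $H=F^e$ satisfies $F\setminus H=\{e\}$, and $H<F$ by Lemma~\ref{lem:down}.
\end{proof}

\begin{example}\label{ex:three}
Let $n=3$ and use the order $\prec$ suggested above. Write $12'$ for the clade $\{1,2'\}$, and $t_i$ for the trunk edge that cuts off $\{i,i'\}$. The center of the star tree has the list $3'\prec2'\prec2\prec3$, so the star tree combs to $\{13',\,12'3'\}$. The shelling is
\begin{gather*}
\{13',12'3'\}<\{13',123'\}<\{12',12'3'\}<\{12',12'3\}<\{13',t_2\}\\
<\{12',t_3\}<\{23',123'\}<\{23',12'3\}<\{23',t_1\},
\end{gather*}
followed by the three facets $\{t_i,t_j\}$ in any order.
\end{example}

\section{Sphere enumeration}\label{sec:count}

A shellable pure complex is homotopy equivalent to a wedge of spheres, with one sphere for each facet whose whole boundary lies in earlier facets \cite[Theorem 4.1]{BW}. In our order these facets are easy to recognize.

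\begin{theorem}
The complex $\Delta_n$ is homotopy equivalent to a wedge of $\beta_n$ spheres of dimension $n-2$, where
\[
\sum_{n\ge1}\beta_n\frac{x^n}{n!}=\frac{1-e^{-x}}{\sqrt{2e^{-x}-1}}.
\]
\end{theorem}

The sequence begins $1,1,4,19,121$. For instance, the graph in Example~\ref{ex:three} has $9$ vertices and $12$ edges, so it has $4$ independent cycles.

\begin{proof}
By Theorem~\ref{thm:shell}, we must count the facets $F$ with $F^e\ne F$ for all $e\in F$. This condition always holds for a trunk edge. Let $w_m(F)=(A_1,\dots,A_k)$ with $k\geq 1$, and let $C_0\subset\dots\subset C_k$ be its chain. For $e=C_j$ with $1\le j<k$, the condition is $A_j\succ A_{j+1}$. For $e=C_k$ it is automatic unless the parent of $C_k$ is on the trunk, in which case it is $A_k\succ A_k'$. So every word must be decreasing, and by (i), a word whose chain reaches the trunk may use only letters with $A\succ A'$. By (ii), the first letter of a decreasing word contains a blue leaf if and only if all its letters do. The bicoloring condition thus amounts to forbidding single red leaves as letters.

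Let $P(x)$ be the exponential generating function, by number of leaves and up to mirror image, of the rooted binary trees with bicolored clades and decreasing words. Take the leaf of least index to be red. Such a tree is determined by the unordered set of subtrees hanging off the path from this leaf to the root. Each subtree is either a blue leaf or a larger tree of the same kind, in either of its two colorings. Hence
\[
\frac{dP}{dx}=\exp\bigl(x+2(P-x)\bigr).
\]
Let $Q(x)$ count those trees that may be attached to the trunk. Blue leaves are now excluded as subtrees, since $i'\prec i$, and exactly one coloring of each larger subtree is allowed. Hence $dQ/dx=\exp(P-x)$. Solving with $P(0)=Q(0)=0$ gives
\[
e^{-2P}=2e^{-x}-1,\qquad Q=1-\sqrt{2e^{-x}-1}.
\]
The facets we are counting are the nonempty sequences of these trees along the trunk, up to reversal. Their generating function is $Q+\frac12\sum_{k\ge2}Q^k$, which simplifies to the stated formula.
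\end{proof}

\begin{thebibliography}{BDN+26}

\bibitem[BDN+26]{BDNPP}
S.~Backman, G.~Dorpalen-Barry, A.~Nathanson, E.~Partida, and N.~Prime,
\emph{Line shellings of geometric lattices}, arXiv:2601.05119, 2026.

\bibitem[Bj\"o80]{Bjorner}
A.~Bj\"orner,
\emph{Shellable and Cohen--Macaulay partially ordered sets},
Trans. Amer. Math. Soc. 260 (1980), 159--183.

\bibitem[BW96]{BW}
A.~Bj\"orner and M.~L.~Wachs,
\emph{Shellable nonpure complexes and posets.~I},
Trans. Amer. Math. Soc. 348 (1996), 1299--1327.

\bibitem[CFL26]{CFL}
B.~Coron, L.~Ferroni, and S.~Li,
\emph{Structural properties of nested set complexes}, arXiv:2601.05188, 2026.

\bibitem[CLY24]{CLY}
M.~Cai, K.~Lee, and J.~Yu,
\emph{The tropical variety of symmetric rank 2 matrices}, arXiv:2404.08121, 2024.

\bibitem[HM08]{HM}
M.~Hachimori and S.~Moriyama,
\emph{A note on shellability and acyclic orientations},
Discrete Math. 308 (2008), 2379--2381.

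\bibitem[Kal88]{Kalai}
G.~Kalai,
\emph{A simple way to tell a simple polytope from its graph},
J. Combin. Theory Ser. A 49 (1988), 381--383.

\bibitem[MY09]{MY}
H.~Markwig and J.~Yu,
\emph{The space of tropically collinear points is shellable},
Collect. Math. 60 (2009), 63--77; arXiv:0711.0944.

\bibitem[TZ98]{TZ}
H.~Trappmann and G.~M.~Ziegler,
\emph{Shellability of complexes of trees},
J. Combin. Theory Ser. A 82 (1998), 168--178.

\bibitem[Zwi21]{Zwick}
D.~Zwick,
\emph{Symmetric Kapranov and symmetric tropical ranks}, arXiv:2112.14945, 2021.

\end{thebibliography}

\end{document}
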